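\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Vector Gaussian Rate-Distortion with Variable Side Information:\\ A Constant-Gap Formula for Three Decoders, and None for Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compression of a Gaussian vector into one message for several decoders with different side information. For three decoders, we give a log-determinant formula that determines the optimal rate to within six bits per source dimension. It holds for arbitrary jointly Gaussian side information and at all distortion levels. For four decoders, we show that no formula of this kind exists. Specifically, we exhibit a four-dimensional problem with one real parameter whose high-resolution pre-log equals two if and only if the parameter is transcendental.
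\end{abstract}

\section{Introduction}

We study an encoder that observes a vector Gaussian source and sends a single message to $m$ decoders. Each decoder has its own side information and its own fidelity requirement. Finding the least rate that satisfies all of them is the Gaussian case of the \emph{Heegard-Berger problem}~\cite{berger}. It models a broadcast to users who have overheard different earlier transmissions, and it is a lossy counterpart of index coding.

Heegard and Berger found the optimal rate for degraded side information. Later solutions cover, for two decoders, products of degraded sources~\cite{watanabe} and certain conditionally less noisy sources~\cite{lessnoisy}. Unal and Wagner solved index coding with three decoders~\cite{uw_index} and then turned to the vector Gaussian problem~\cite{uw}, in order to treat lossy compression and coding for side information together. They solved three classes of two-decoder instances. One has diagonal conditional covariance matrices, and the other two have sufficiently small scaled-identity or trace constraints. General bounds are available for more decoders~\cite{timo,uw_lp}, but to our knowledge the rate of a general three-decoder Gaussian instance has not been determined even to within a bounded error.

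We ask for which $m$ a formula can give the rate of \emph{every} instance, up to an error that depends only on the dimension $k$ of the source. The answer is that this is possible if and only if $m\le3$. For three decoders we give upper and lower bounds that differ by less than $6k$ bits, with no degradedness, diagonality or high-resolution assumption. For four decoders we show that even the leading term of the rate can depend on whether a coefficient is algebraic. This rules out every expression built from logarithms, determinants and finite-dimensional optimizations.

The closest earlier work is on lossless linear computation broadcast over a finite field, solved for two users by Sun and Jafar~\cite{sunjafar} and for three by Yao and Jafar~\cite{yaojafar}. (Linear transceivers for a real-valued version are designed in~\cite{tanjafar}.) The shape of our formula, the four types of messages, and the use of submodularity in the converse all come from~\cite{yaojafar}. The scheme there rests on an exact decomposition of three subspaces. A Gaussian instance has ellipsoids in place of subspaces, and three ellipsoids generally have no common system of axes. We avoid decompositions altogether by replacing intersections with \emph{parallel sums}~\cite{anderson} of inverse covariance matrices. One part of our scheme adds lattice-quantized signals, as in~\cite{km,kp}.

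Arithmetic effects are known in interference channels, where Etkin and Ordentlich~\cite{etkin} showed that rational gains reduce the degrees of freedom. The role of the cross-ratio of four lines in a finite-field computation problem is studied in~\cite{sun}. Our four-decoder scheme borrows the use of monomials from real interference alignment~\cite{motahari}. The matching converse uses the resampling and submodularity techniques of additive combinatorics~\cite{katztao,tao,mathe}. The additional ingredient is a Jordan block, which makes the problem sensitive to the derivative of a polynomial as well as its value.

Section~\ref{sec:def} formulates the problem, and Section~\ref{sec:lower} gives inequalities valid for any number of decoders. The main results are stated in Section~\ref{sec:main}. Their direct and converse parts are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}, respectively. Section~\ref{sec:end} discusses non-Gaussian sources and what is left open.

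\section{Problem Definition}
\label{sec:def}

Let $(\mb X,\mb Y_1,\dots,\mb Y_m)$ be zero-mean jointly Gaussian vectors, drawn i.i.d.\ over time. The source $\mb X$ is $k\times1$, and $\mb Y_i$ is available at Decoder $i$. Each conditional covariance matrix $K_{\mb X|\mb Y_i}$ is assumed to be positive definite. Logarithms are to base two. We allow the same distortion measures as~\cite{uw}.

\begin{definition}
The \emph{distortion constraint} of Decoder $i$ consists of a matrix $D_i\succ0$ and a linear map $\Gamma_i$ that takes positive semidefinite $k\times k$ matrices to positive semidefinite matrices of the size of $D_i$.
\end{definition}

\begin{definition}
A \emph{code} of block length $n$ maps $\mb X^n$ to a message $M$ in a finite set $\mathcal M$, and maps each pair $(M,\mb Y_i^n)$ to a reproduction $\wh{\mb X}_i^n$. A rate $R$ is \emph{achievable} if for every $\epsilon>0$ some code has $n^{-1}\log|\mathcal M|\le R+\epsilon$ and
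\[
\Gamma_i\Big(\frac1n\sum_{t=1}^n \mathbb E\big[(\mb X_t-\wh{\mb X}_{it})(\mb X_t-\wh{\mb X}_{it})^T\big]\Big)\preceq D_i+\epsilon I\quad\text{for all } i.
\]
The infimum of the achievable rates is $R(\mb D)$.
\end{definition}

Each decoder will be summarized by two matrices.

\begin{definition}
Let $\mathcal E_i=\{E: 0\preceq E\preceq K_{\mb X|\mb Y_i},\ \Gamma_i(E)\preceq D_i\}$, and let $E_i\succ0$ be the element of this compact convex set with the largest determinant. Put
\[
J_i=K_{\mb X|\mb Y_i}^{-1},\qquad T_i=E_i^{-1},\qquad
\rho_i(W)=\frac12\log\frac{|T_i|}{|J_i+W|}\quad(W\succeq0).
\]
\end{definition}

Thus $J_i$ is the precision that Decoder $i$ starts with, and $T_i\succeq J_i$ is its target precision. Under a covariance constraint $D_i\preceq K_{\mb X|\mb Y_i}$ we have $T_i=D_i^{-1}$, and under a trace constraint $E_i$ is given by reverse water-filling. Differentiating the log-determinant at $E_i$ in the direction $E-E_i$ gives
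\begin{equation}
\Tr(T_iE)\le k\qquad\text{for all }E\in\mathcal E_i. \label{eq:kkt}
\end{equation}

\begin{notation}
The parallel sum of $A,B\succ0$ is $A:B=(A^{-1}+B^{-1})^{-1}=A-A(A+B)^{-1}A$. It satisfies $A:B\preceq A$, $A:B\preceq B$ and $|A:B|\,|A+B|=|A||B|$.
\end{notation}

\begin{notation}
When $m=3$, the triple $(i,j,l)$ always denotes a permutation of $(1,2,3)$, and
\[
T_0=T_1:T_2:T_3,\qquad T_{ij}=T_i:T_j,\qquad S_i=T_i:(T_j+T_l).
\]
\end{notation}

\section{Lower Bounds}
\label{sec:lower}

We associate with each code a function on positive definite matrices. Roughly, its value at $A$ is the information that the message carries about the source viewed at precision $A$. Let $\gamma=\frac k2\log\frac43$.

\begin{proposition}
\label{prop:F}
Let $m$ be arbitrary, let $R$ be achievable, let $\epsilon>0$, and put $\beta=\frac k2\log(2+\epsilon)$. There is a nondecreasing real function $F\le R+\epsilon$ on the positive definite $k\times k$ matrices with the following properties.
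\begin{enumerate}
\item If $A:B\preceq W$, $W\preceq A$ and $W\preceq B$, then
\begin{equation}
F(A)+F(B)\le F(W)+F(A+B-W)+\gamma. \label{eq:super}
\end{equation}
In particular,
\begin{equation}
F(A)+F(B)\le F(A:B)+F(A+B)+\gamma. \label{eq:super2}
\end{equation}
\item For every $i$ and every $W\succ0$,
\begin{equation}
F(T_i)\ge\rho_i(0)-\beta,\qquad F(T_i)-F(W)\ge\rho_i(W)-\beta. \label{eq:dec}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take a code with rate at most $R+\epsilon$ and distortions at most $(1+\epsilon)D_i$. For $A\succeq0$, let $\mb Z_A$ be $A^{1/2}\mb X$ plus standard Gaussian noise, drawn independently for each time and each observation. Define
\[
g(A)=\tfrac1n I(\mb X^n;\mb Z_A^n|M),\qquad F(A)=\tfrac12\log|K_{\mb X}A|-g(A).
\]
Since $ng(A)\ge I(\mb X^n;\mb Z_A^n)-H(M)$ and $I(\mb X;\mb Z_A)=\frac12\log|I+K_{\mb X}A|$, we have $F\le R+\epsilon$.

The pair $(\mb Z_A,\mb Z_C)$ and the single observation $\mb Z_{A+C}$ have sufficient statistics for $\mb X$ with the same conditional law. Hence
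\begin{equation}
g(A+C)-g(A)=\tfrac1nI(\mb X^n;\mb Z_C^n|\mb Z_A^n,M)
=\tfrac1nh(\mb Z_C^n|\mb Z_A^n,M)-\tfrac k2\log2\pi e. \label{eq:incr}
\end{equation}
Removing $M$ from the conditioning bounds this by $\frac12\log|I+A^{-1}C|$ when $A\succ0$, so $F$ is nondecreasing.

The right side of (\ref{eq:incr}) is nonincreasing in $A$. Taking $C=B-W$ therefore gives $g(A)+g(B)\ge g(W)+g(A+B-W)$. To obtain (\ref{eq:super}) it remains to show that
\[
|W|\,|A+B-W|\ge(3/4)^k|A||B|.
\]
After a congruence we may assume that $A+B=I$. Then $A:B=A-A^2\preceq I/4$ and $W\preceq I/2$. The ordered eigenvalues $\mu_t$ of $A:B$ and $\omega_t$ of $W$ satisfy $\mu_t\le\omega_t\le\frac12$. So $\omega_t(1-\omega_t)\ge\mu_t(1-\mu_t)\ge\frac34\mu_t$, and the product over $t$ is the required inequality. Inequality (\ref{eq:super2}) follows by monotonicity.

For the second part, the chain rule gives, for any $W\succeq0$,
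\[
ng(T_i)\le ng(W)+I(\mb X^n;\mb Y_i^n|\mb Z_W^n,M)+I(\mb X^n;\mb Z_{T_i}^n|\mb Z_W^n,\mb Y_i^n,M).
\]
As $M$ is a function of $\mb X^n$, the middle term is at most $nI(\mb X;\mb Y_i|\mb Z_W)$. Let $E$ be the time-averaged error covariance matrix of $\mathbb E[\mb X^n|M,\mb Y_i^n]$. By the Gaussian maximum entropy bound, the last term is at most $\frac{nk}2\log(1+\Tr(T_iE)/k)$. This is at most $n\beta$ by (\ref{eq:kkt}), because $E/(1+\epsilon)\in\mathcal E_i$. Thus
\[
g(T_i)-g(W)\le\frac12\log\frac{|J_i+W|}{|K_{\mb X}^{-1}+W|}+\beta.
\]
Setting $W=0$ gives the first inequality in (\ref{eq:dec}). Using $|K_{\mb X}^{-1}+W|\ge|W|$ gives the second.
\end{proof}

\section{Optimality Results}
\label{sec:main}

\subsection{Three Decoders}

Define
\[
a_i=\rho_i(0),\quad b_i=\rho_i(T_0),\quad c_{ij}=\rho_i(T_{ij}),\quad
d_i=\rho_i(T_{ij}+T_{il}-T_0),\quad e_i=\rho_i(S_i),
\]
and, with each inner maximum taken separately over the permutations $(i,j,l)$,
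\begin{equation}
\Phi(a,b,c,d,e)=\max\Big\{\max(a_i+c_{ji}+e_l),\ \ \tfrac12\max(b_i+a_j+a_l)+\tfrac12\max(d_i+e_j+e_l)\Big\}. \label{eq:Phi}
\end{equation}

\begin{theorem}
\label{thm:three}
Every three-decoder instance satisfies
\[
\Phi(a,b,c,d,e)-2.02\,k\ \le\ R(\mb D)\ \le\ \Phi(a,b,c,d,e)+3.91\,k .
\]
\end{theorem}

No joint optimization is needed to evaluate $\Phi$, since each $T_i$ is computed as if Decoder $i$ were alone. Repeating a decoder shows that the theorem also covers all two-decoder instances.

\begin{remark}
Serving each subset of the decoders with its own independent Gaussian test channel can be arbitrarily far from optimal. Let $K_{\mb X}=\sigma^2I_2$ and let $\mb h_1,\mb h_2,\mb h_3$ be $(1,0)^T,(0,1)^T,(1,1)^T$. Decoder $i$ sees $\mb h_i^T\mb X$ in unit-variance noise and wants it with mean square error $D=2^{-2r}<1$. As $\sigma\to\infty$,
\[
J_i=\sigma^{-2}I+\mb h_i\mb h_i^T,\qquad T_i=\sigma^{-2}I+(D^{-1}-o(1))\mb h_i\mb h_i^T\preceq3(T_j+T_l).
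\]
So $a_i\le r$ and $e_i\le2$, and Theorem~\ref{thm:three} gives $R(\mb D)\le2r+10$. On the other hand, a test channel of precision $P$ whose output Decoder $i$ recovers at rate $R$ must have $P\preceq2^{2R}J_i$. If two decoders recover it at bounded rate, then $P\to0$. In the limit only the private messages help, and they cost $3r$.
\end{remark}

\subsection{Four Decoders}

Let $\alpha\in\mathbb R$ and $0<D<1$. The source is $\mb X=(\mb u,\mb v)$, where $\mb u$ and $\mb v$ are independent standard Gaussian vectors in $\mathbb R^2$. Put
\[
G=\begin{pmatrix}\alpha&1\\0&\alpha\end{pmatrix},\qquad
\mb w_1=\mb u,\quad\mb w_2=\mb v,\quad\mb w_3=\mb u+\mb v,\quad\mb w_4=\mb u+G\mb v,
\]
and write $\mb w_i=(\xi_i,\zeta_i)^T$. The side information $Y_i$ is $\zeta_i$ plus independent Gaussian noise of variance $D$. Decoder $i$ must reproduce $\xi_i$ with mean square error at most $D$. Denote the optimal rate by $R_\alpha(D)$, and let $r=\frac12\log\frac1D$.

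\begin{theorem}
\label{thm:four}
If $\alpha$ is transcendental, then $R_\alpha(D)/r\to2$ as $D\to0$. If $\alpha$ is a root of an irreducible polynomial $\chi$ with integer coefficients, then
\[
\liminf_{D\to0}\frac{R_\alpha(D)}r\ \ge\ 2+\frac1{6\|\chi\|_1+4\deg\chi+1},
\]
where $\|\chi\|_1$ is the sum of the absolute values of the coefficients.
\end{theorem}

Call a function \emph{explicit} if its graph is first-order definable, with real parameters, in $(\mathbb R,+,\cdot,<,\exp)$. This includes everything obtained by finitely many arithmetic operations, logarithms, determinants, eigenvalues, and suprema or infima over finitely many real variables under constraints of the same kind. In each fixed dimension, $\Phi$ is an explicit function of the problem data. So is any finite combination of mutual informations optimized over a fixed number of jointly Gaussian auxiliary vectors of fixed size.

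\begin{corollary}
\label{cor:none}
No explicit function $\Psi$ satisfies $R_\alpha(D)-\Psi(\alpha,D)=o(\log\frac1D)$ as $D\to0$ for every $\alpha$ in an open interval. Consequently, explicit formulas that approximate the $m$-decoder rate-distortion function with an error depending only on the dimensions exist if and only if $m\le3$.
\end{corollary}

\begin{proof}
By Wilkie's theorem~\cite{wilkie}, every subset of $\mathbb R$ definable in the above structure is a finite union of points and intervals. The set of $\alpha$ for which $\Psi(\alpha,D)/r\to2$ is definable. By Theorem~\ref{thm:four}, its intersection with the given interval would consist of exactly the transcendental numbers there, which is impossible. The last statement follows from Theorem~\ref{thm:three} and by repeating decoders.
\end{proof}

\section{Achievable Schemes}
\label{sec:ach}

\subsection{Scheme for Three Decoders}

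The encoder forms one description for each nonempty subset of the decoders. It also forms three descriptions that sum to zero, which can be conveyed for the price of two. The first lemma shows that these three can have exactly the precisions $S_i$.

\begin{lemma}
\label{lem:L}
There are $2k\times k$ matrices $L_1,L_2,L_3$ with $L_1+L_2+L_3=0$ and $L_i^TL_i=S_i$.
\end{lemma}

\begin{proof}
Stack $T_1^{1/2},T_2^{1/2},T_3^{1/2}$ into a $3k\times k$ matrix $B$. Let the rows of the $2k\times3k$ matrix $C=(C_1\ C_2\ C_3)$ be an orthonormal basis of the orthogonal complement of the columns of $B$, and put $L_i=C_iT_i^{1/2}$. Then $\sum_iL_i=CB=0$. Also $C^TC=I-B(B^TB)^{-1}B^T$, so $L_i^TL_i=T_i-T_i(T_1+T_2+T_3)^{-1}T_i=S_i$.
\end{proof}

The second lemma allocates the rates. It solves a linear program of the type that appears in~\cite{yaojafar}.

\begin{lemma}
\label{lem:LP}
Suppose that $\hat a_i\ge\hat b_i\ge\hat c_{ij}\ge\hat d_i\ge\hat e_i\ge0$ for all $i\ne j$. Then there are nonnegative numbers $x_0$, $x_{ij}=x_{ji}$, $x_*$ and $x_i$ such that, for all $(i,j,l)$,
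\begin{align}
x_0+x_{ij}+x_{il}+x_*+x_i&\ge\hat a_i, \label{lp1}\\
x_{ij}+x_{il}+x_*+x_i&\ge\hat b_i, \label{lp2}\\
x_{il}+x_*+x_i&\ge\hat c_{ij}, \label{lp3}\\
x_*+x_i&\ge\hat d_i, \label{lp4}\\
x_i&\ge\hat e_i, \label{lp5}
\end{align}
and $x_0+x_{12}+x_{13}+x_{23}+2x_*+x_1+x_2+x_3=\Phi(\hat a,\hat b,\hat c,\hat d,\hat e)$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{proposition}
\label{prop:ach3}
For three decoders, $R(\mb D)\le\Phi(a,b,c,d,e)+2k+\frac k2\log14\le\Phi(a,b,c,d,e)+3.91k$.
\end{proposition}

\begin{proof}
\emph{Quantization.} Fix $\epsilon>0$. The best normalized second moment of an $N$-dimensional lattice tends to $1/(2\pi e)$~\cite{zamir}. We may therefore fix a lattice $\Lambda\subset\mathbb R^N$ whose Voronoi cell has second moment one per dimension and whose cell volume satisfies $\frac1N\log\operatorname{vol}\Lambda\ge\frac12\log2\pi e-\epsilon$.

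Arrange $N$ source vectors as a $k\times N$ matrix $\mathsf X$. The \emph{description with matrix $L$} is $U=Q(L\mathsf X+\Theta)$. Here $Q$ rounds each row to $\Lambda$, and the rows of the dither $\Theta$ are independent and uniform on the Voronoi cell. Dithers are independent across descriptions and known to all parties. For each value of $\mathsf X$, a dithered row is uniform modulo $\Lambda$. Hence $\wt U=U-\Theta$ equals $L\mathsf X$ plus a noise whose rows are uniform on the cell. All these noise rows are independent of each other, of the source, and of the side information.

Let $(\nu_1,\nu_2,\nu_3)=(1,1,2)$ and $\kappa_i=3+1/\nu_i$, and put
\[
P_i=\kappa_iT_i-J_i-(T_{ij}+T_{il}-T_0)-S_i/\nu_i .
\]
Each of $J_i,T_{ij},T_{il},S_i$ is dominated by $T_i$, so $P_i\succeq0$. The encoder forms the descriptions
\[
\begin{array}{c|ccccc}
\text{description}&U_0&U_{ij}=U_{ji}&U_i&V_1&V_2\\ \hline
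\text{matrix}&T_0^{1/2}&(T_{ij}-T_0)^{1/2}&P_i^{1/2}&L_1&L_2
\end{array}
\]
and sets $V_3=-V_1-V_2$. Then $\wt V_3=-\wt V_1-\wt V_2$ is $L_3\mathsf X$ plus noise of average variance $\nu_3=2$.

Decoder $i$ will recover the five descriptions $\mathcal U_i=(U_0,U_{ij},U_{il},V_i,U_i)$. After the dithers are removed, their time-averaged second moments are those of independent Gaussian test channels with precisions $T_0$, $T_{ij}-T_0$, $T_{il}-T_0$, $S_i/\nu_i$ and $P_i$. These precisions and $J_i$ sum to $\kappa_iT_i$. The linear estimator designed for those test channels therefore has time-averaged error covariance matrix $E_i/\kappa_i$, which meets the distortion constraint.

\emph{Entropies.} Let $\cS$ be a subset of the five descriptions of Decoder $i$, with $q\le6k$ rows in all, and let $\cS^c$ be the rest of the five. Define $H_{\cS}$ as $\frac1N$ times the entropy of $\cS$ given $\cS^c$, $\mb Y_i^N$ and all the dithers. Let $W$ be the total precision of $\cS^c$. We claim that
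\begin{equation}
H_{\cS}\le\frac12\log\frac{|\kappa_iT_i|}{|J_i+W|}+k\,\mathbf 1\{V_3\in\cS\}+6k\epsilon. \label{eq:ent}
\end{equation}

Regard the dither of $V_1$ as the own dither of $V_3$. The own dithers of the members of $\cS$ are independent of the triple formed by $\cS^c$, $\mb Y_i^N$ and the other dithers. Given the other dithers, the map from $\cS$ and its own dithers to the dither-free version $\wt{\cS}$ is a volume-preserving bijection, because the Voronoi cells tile space. Thus
\[
NH_{\cS}\le h(\wt{\cS}\,|\,\wt{\cS^c},\mb Y_i^N)-q\log\operatorname{vol}\Lambda .
\]
Subtract from $\wt{\cS}$ its symbolwise linear estimate, and apply the Gaussian maximum entropy bound with the time-averaged error covariance matrix. This gives $H_{\cS}\le\frac12\log|K+L(J_i+W)^{-1}L^T|+q\epsilon$, where $L$ stacks the matrices of $\cS$ and $K$ is the diagonal matrix of their noise variances. The determinant equals $|K||\kappa_iT_i|/|J_i+W|$. Finally, $|K|=2^{2k}$ if $V_3\in\cS$ and $|K|=1$ otherwise. This proves (\ref{eq:ent}).

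Let $\hat a_i,\hat b_i,\hat c_{ij},\hat d_i,\hat e_i$ be the values of $H_{\cS}$ when $\cS^c$ is, respectively,
\begin{equation}
\emptyset,\quad\{U_0\},\quad\{U_0,U_{ij}\},\quad\{U_0,U_{ij},U_{il}\},\quad\{U_0,U_{ij},U_{il},V_i\}. \label{eq:sets}
\end{equation}
These are entropies of $\mathcal U_i$ under increasing conditioning, so Lemma~\ref{lem:LP} applies to them. By (\ref{eq:ent}), each exceeds its counterpart among $a_i,b_i,c_{ij},d_i,e_i$ by at most $k+6k\epsilon$ when $i\in\{1,2\}$, and by at most $\frac k2\log14+6k\epsilon$ when $i=3$. (For $\hat e_3$, use $J_3+S_3/2\succeq(J_3+S_3)/2$.) In every linear expression occurring in (\ref{eq:Phi}), the quantities of each decoder have total weight one. Therefore
\begin{equation}
\Phi(\hat a,\hat b,\hat c,\hat d,\hat e)\le\Phi(a,b,c,d,e)+2k+\tfrac k2\log14+18k\epsilon. \label{eq:hat}
\end{equation}

\emph{Binning.} Apply the quantizers independently to $n/N$ blocks, and use a basis of $\Lambda$ to regard each sequence of descriptions as an integer vector. For each rate $x$ supplied by Lemma~\ref{lem:LP}, choose a prime $p$ between $2^{n(x+\epsilon)}$ and twice that number. A \emph{hash of rate $x$} is a linear form modulo $p$ with independent uniform coefficients. Using independent hashes, the encoder sends
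\begin{itemize}
\item a hash of $U_0$ of rate $x_0$;
\item for each pair, a hash of $(U_0,U_{ij})$ of rate $x_{ij}$;
\item for each $i$, a hash of $\mathcal U_i$ of rate $x_i$;
\item the first two of the following three values, where $\phi,\phi_{12},\phi_{13},\phi_{23}$ are hashes of rate $x_*$:
\begin{align*}
M_1^*&=\phi(V_1)+\phi_{12}(U_0,U_{12})-\phi_{13}(U_0,U_{13}),\\
M_2^*&=\phi(V_2)+\phi_{23}(U_0,U_{23})-\phi_{12}(U_0,U_{12}),\\
M_3^*&=\phi(V_3)+\phi_{13}(U_0,U_{13})-\phi_{23}(U_0,U_{23}).
\end{align*}
\end{itemize}
The three values sum to zero, so Decoder $i$ knows $M_i^*$. For fixed $i$, this is a hash of $(U_0,U_{ij},U_{il},V_i)$ of rate $x_*$. The total rate is at most $\Phi(\hat a,\hat b,\hat c,\hat d,\hat e)+9\epsilon+9/n$.

\emph{Decoding.} Call a candidate for $\mathcal U_i$ \emph{typical} if it meets two conditions. First, its integer coordinates are at most $n$ in absolute value. Second, for each set $\cS^c$ in (\ref{eq:sets}), the probability of its $\cS$-part given its $\cS^c$-part, the side information and the dithers is at least $2^{-n(H_{\cS}+\epsilon/2)}$. The true value is typical with probability tending to one, by Chebyshev's inequality and the law of large numbers. The decoder looks for a unique typical candidate that matches its five hashes.

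At most $2^{n(H_{\cS}+\epsilon/2)}$ typical candidates agree with the true value on $\cS^c$. For large $n$ every prime exceeds $2n$. So if the true value is typical, a wrong typical candidate matches each hash whose argument it gets wrong with probability $1/p$, independently across the hashes. A wrong candidate falls into one of five cases:
\begin{enumerate}
\item $U_0$ is wrong;
\item $U_0$ is right, and $U_{ij}$ and $U_{il}$ are both wrong;
\item $U_0$ and $U_{ij}$ are right and $U_{il}$ is wrong, for one of the two choices of $j$;
\item $U_0$, $U_{ij}$ and $U_{il}$ are right, and $V_i$ is wrong;
\item only $U_i$ is wrong.
\end{enumerate}
By (\ref{lp1})--(\ref{lp5}), respectively, the expected number of matching candidates in each case is at most $2^{-n\epsilon/2}$. Decoding thus succeeds with probability tending to one.

Each decoder applies its linear estimator. It outputs zero instead if decoding fails or if the estimate has energy above $Cn$, where the constant $C$ exceeds the mean energy per symbol of the correct estimate. By uniform integrability of $\frac1n\|\mb X^n\|^2$, events of vanishing probability then make a vanishing contribution to the error covariance matrix. Conditioned on the dithers, the time-averaged error covariance matrix of the correct estimate converges in probability to $E_i/\kappa_i$. Hence some fixed choice of dithers and hashes serves all three decoders. Letting $\epsilon\to0$ in (\ref{eq:hat}) completes the proof.
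\end{proof}

\subsection{Scheme for Four Decoders}

For the four-decoder instance, let $\delta=\sqrt D=2^{-r}$. We write $[z]$ for the nearest integer to $z/\delta$, applied coordinatewise to vectors and sequences.

\begin{proposition}
\label{prop:ach4}
If $\alpha$ is transcendental, then $\limsup_{D\to0}R_\alpha(D)/r\le2$.
\end{proposition}

\begin{proof}
We use block length one. Fix integers $N\ge1$ and $q\ge10$. For $\mb w=(\xi,\zeta)^T$, let
\[
\varphi_j(\mb w)=\alpha^j\xi+j\alpha^{j-1}\zeta
\]
be the first coordinate of $G^j\mb w$. Then
\begin{equation}
\varphi_j(\mb w_3)=\varphi_j(\mb u)+\varphi_j(\mb v),\qquad\varphi_j(\mb w_4)=\varphi_j(\mb u)+\varphi_{j+1}(\mb v). \label{eq:align}
\end{equation}
Fix $\theta_0>0$ with $\theta_0(|\alpha|^j+j|\alpha|^{j-1})\le2/q$ for $0\le j<N$.

Say that an integer $z$ \emph{passes} $\theta$ if $\theta z\alpha^j$ is within $4/q$ of an integer for all $0\le j<N$. The numbers $1,\alpha,\dots,\alpha^{N-1}$ are linearly independent over $\mathbb Q$. By the Kronecker-Weyl theorem, the line $y\mapsto(y\alpha^j)_{j<N}$ is therefore equidistributed modulo one. So if $\theta$ is uniform on $[0,\theta_0]$, the probability that $z$ passes $\theta$ tends to $(8/q)^N$ as $|z|\to\infty$. Choose an integer $z_0$, independent of $D$, such that this probability is at most $(9/q)^N$ for $|z|>z_0$. Let $\tau$ be the least integer with $4r2^r(9/q)^{N\tau}<1$. By the union bound there are $\theta_1,\dots,\theta_\tau\in[0,\theta_0]$ such that no integer with $z_0<|z|\le2r2^r$ passes all of them.

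For each $\theta\in\{\theta_1,\dots,\theta_\tau\}$, the encoder sends the $2N+1$ numbers
\[
\theta\varphi_j(\mb u)/\delta\quad(0\le j<N),\qquad\theta\varphi_j(\mb v)/\delta\quad(0\le j\le N),
\]
each rounded to a multiple of $1/q$ and reduced modulo one. For each $i$ it also sends $[\xi_i]$ modulo $z_0+1$ and $[\zeta_i]$ modulo $2\lceil r\rceil+1$. The rate is
\begin{equation}
\frac{2N+1}N\cdot\frac{\log q}{\log(q/9)}\,r+O(\log r). \label{eq:rate4}
\end{equation}

Suppose that $|[\xi_i]|\le r2^r$ and $|[\zeta_i]-[Y_i]|\le r$. Then Decoder $i$ finds $[\zeta_i]$ from its residue. By (\ref{eq:align}), it knows $\theta\varphi_j(\mb w_i)/\delta$ modulo one to within $1/q$, for every $j<N$ and every chosen $\theta$. By the choice of $\theta_0$, it knows $\theta\varphi_j([\mb w_i])$ to within $2/q$. Subtracting the term in $[\zeta_i]$, it knows $\theta\alpha^j[\xi_i]$ modulo one to within $2/q$. Two integers in $[-r2^r,r2^r]$ that are consistent with these data differ by an integer that passes every chosen $\theta$, and hence by at most $z_0$. The residue modulo $z_0+1$ then identifies $[\xi_i]$. The decoder outputs $\delta[\xi_i]$, with squared error at most $D/4$.

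The supposition fails with probability $e^{-\Omega(r^2)}$. If the output is always kept in $[-r,r]$, this event contributes $o(D)$ to the mean square error, by the Cauchy-Schwarz inequality. The constraints are thus met for small $D$. Divide (\ref{eq:rate4}) by $r$, let $D\to0$, and then let $N,q\to\infty$.
\end{proof}

\section{Converse Results}
\label{sec:conv}

\subsection{Converse for Three Decoders}

Let $R$ be achievable, and take $F$ from Proposition~\ref{prop:F}. Applying (\ref{eq:super2}) twice, and (\ref{eq:dec}) with $W=S_l$, gives
\begin{align}
R+\epsilon\ge F(T_i+T_j+T_l)&\ge F(T_i+T_j)+F(T_l)-F(S_l)-\gamma\notag\\
&\ge F(T_i)+F(T_j)-F(T_{ij})+e_l-\beta-2\gamma. \label{eq:chain}
\end{align}
Two more applications of (\ref{eq:dec}) yield
\begin{equation}
R+\epsilon\ge a_i+c_{ji}+e_l-3\beta-2\gamma. \label{eq:first}
\end{equation}

Next, add (\ref{eq:chain}) to the same inequality with $j$ and $l$ exchanged. We have $T_{ij}:T_{il}=(2E_i+E_j+E_l)^{-1}\preceq T_0$, and $T_0$ is dominated by both $T_{ij}$ and $T_{il}$. So (\ref{eq:super}) applies to $F(T_{ij})+F(T_{il})$ with $W=T_0$, and
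\begin{align*}
2(R+\epsilon)\ge{}&\big\{F(T_1)+F(T_2)+F(T_3)-F(T_0)\big\}\\
&+\big\{F(T_i)-F(T_{ij}+T_{il}-T_0)\big\}+e_j+e_l-2\beta-5\gamma .
\end{align*}
By (\ref{eq:dec}), the second term in braces is at least $d_i-\beta$. In the first, $F(T_0)$ may be paired with any of the three decoders, so that term is at least $b_{i'}+a_{j'}+a_{l'}-3\beta$ for every permutation $(i',j',l')$. Together with (\ref{eq:first}), this shows that
\[
R+\epsilon\ge\Phi(a,b,c,d,e)-3\beta-\tfrac52\gamma .
\]
As $\epsilon\to0$, the loss tends to $(\frac32+\frac54\log\frac43)k<2.02k$. With Proposition~\ref{prop:ach3}, this establishes Theorem~\ref{thm:three}.

\subsection{Converse for Four Decoders}

Take a code of any block length $n$ with distortions at most $2D$, and write its rate as $2r+\eta$. In this subsection the source and side information variables denote length-$n$ sequences, matrices act on each time instant, and $O(1)$ denotes constants that do not depend on $n$, $D$ or the code. For a sequence or tuple of sequences $\mb z$, put
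\[
\cH(\mb z)=\tfrac1nH([\mb z]\,|\,M).
\]
If $\mb z$ is a fixed linear function of $\mb z'$, then each coordinate of $[\mb z]$ has $O(1)$ possible values given $[\mb z']$. Hence
\begin{equation}
\cH(\mb z,\mb z')\le\cH(\mb z')+O(1). \label{eq:lin}
\end{equation}

We first record what decodability implies. From $(M,Y_i)$, the integers $[\xi_i]$ can be estimated with bounded average mean square error, so $H([\xi_i]\,|\,M,Y_i)=O(n)$. Also, $Y_i-\delta[\zeta_i]$ has second moment at most $\frac54D$ per symbol, so $I(\mb X;Y_i\,|\,[\zeta_i],M)\le\frac n2\log\frac54$. Adding the two bounds gives
\begin{equation}
\tfrac1nH([\xi_i]\,|\,[\zeta_i],M)=O(1),\qquad\text{and so}\qquad\cH(\mb w_i)\le r+O(1). \label{eq:thin}
\end{equation}
On the other hand, a quantized standard Gaussian variable has entropy at least $r$, so
\begin{equation}
\cH(\mb u,\mb v)\ge4r-(2r+\eta)=2r-\eta. \label{eq:two}
\end{equation}
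By (\ref{eq:thin}) and (\ref{eq:two}), $\eta\ge-O(1)$ for every $\alpha$. With Proposition~\ref{prop:ach4}, this proves the first half of Theorem~\ref{thm:four}.

For the second half, we show that the bound (\ref{eq:thin}) spreads to other linear functions of the source when $\eta$ is small. Let $\mb u'$ be a conditionally independent copy of $\mb u$ given $(\mb v,M)$. By (\ref{eq:thin}), $\frac1nI(M;[\mb v])\ge r-O(1)$, so $\frac1nH(M|\mb v)\le r+\eta+O(1)$. Since $\mb u$ and $\mb v$ are independent,
\[
H([\mb u']\,|\,\mb u,\mb v,M)=H([\mb u]\,|\,\mb v,M)\ge H([\mb u])-H(M|\mb v)\ge n(r-\eta-O(1)).
\]
Combining this with (\ref{eq:two}) gives
\begin{equation}
\cH(\mb u,\mb u',\mb v)\ge3r-2\eta-O(1). \label{eq:three}
\end{equation}

A \emph{form} is a linear combination of $\mb u,\mb u',\mb v$ with fixed $2\times2$ matrix coefficients. Say that a form $\mb z$ has \emph{cost} $c$ if $\cH(\mb z)\le r+c\eta+O(1)$.

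\begin{lemma}
\label{lem:rule}
Let $\mb z_1,\dots,\mb z_4$ be forms with costs $c_1,\dots,c_4$ that together determine $(\mb u,\mb u',\mb v)$ linearly. If a form $\mb z$ is a linear function of $(\mb z_1,\mb z_2)$ and also of $(\mb z_3,\mb z_4)$, then $\mb z$ has cost $c_1+c_2+c_3+c_4+2$.
\end{lemma}

\begin{proof}
Submodularity gives $\cH(\mb z)+\cH(\mb z,\mb z_1,\dots,\mb z_4)\le\cH(\mb z,\mb z_1,\mb z_2)+\cH(\mb z,\mb z_3,\mb z_4)$. By (\ref{eq:lin}), it follows that $\cH(\mb z)+\cH(\mb u,\mb u',\mb v)\le\sum_j\cH(\mb z_j)+O(1)$. Now apply (\ref{eq:three}).
\end{proof}

The triples $(\mb u,\mb v,M)$ and $(\mb u',\mb v,M)$ have the same law, so any cost of $\mb u+B\mb v$ is also a cost of $\mb u'+B\mb v$. By (\ref{eq:thin}), the forms $\mb u$, $\mb u'$, $\mb v$, $\mb u+\mb v$, $\mb u'+\mb v$ and $\mb u+G\mb v$ have cost zero. Each row of the following table is an application of Lemma~\ref{lem:rule}. In the last two rows, $\mb u+B\mb v$ is assumed to have cost $c$.
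\[
\begin{array}{l|l|l|c}
\mb z&\mb z_1,\ \mb z_2&\mb z_3,\ \mb z_4&\text{cost of }\mb z\\ \hline
\mb u-\mb u'&\mb u,\ \ \mb u'&\mb u+\mb v,\ \ \mb u'+\mb v&2\\
\mb u-G\mb u'&\mb u,\ \ \mb u'&\mb u+G\mb v,\ \ \mb u'+\mb v&2\\
\mb u-\mb u'+\mb v&\mb u-\mb u',\ \ \mb v&\mb u+\mb v,\ \ \mb u'&4\\
\mb u-\mb u'-\mb v&\mb u-\mb u',\ \ \mb v&\mb u,\ \ \mb u'+\mb v&4\\
\mb u+(B\pm I)\mb v&\mb u,\ \ \mb v&\mb u-\mb u'\pm\mb v,\ \ \mb u'+B\mb v&c+6\\
\mb u+GB\mb v&\mb u,\ \ \mb v&\mb u-G\mb u',\ \ \mb u'+B\mb v&c+4
\end{array}
\]

Now let $\alpha$ be a root of the irreducible polynomial $\chi$. Starting from $B=0$, Horner's rule produces $\chi(G)$ using $\|\chi\|_1$ additions of $\pm I$ and $\deg\chi$ multiplications by $G$. Hence $\mb z=\mb u+\chi(G)\mb v$ has cost $c=6\|\chi\|_1+4\deg\chi$. But
\[
\chi(G)=\begin{pmatrix}\chi(\alpha)&\chi'(\alpha)\\0&\chi(\alpha)\end{pmatrix},
\qquad\text{so}\qquad\mb z=\begin{pmatrix}\xi_1+\chi'(\alpha)\zeta_2\\ \zeta_1\end{pmatrix},
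\]
and $\chi'(\alpha)\ne0$ because an irreducible polynomial has simple roots. Given $M$, the sequence $[\mb z]$ contains $[\zeta_1]$. It then yields $[\xi_1]$ by (\ref{eq:thin}), then $[\zeta_2]$ by (\ref{eq:lin}), and then $[\xi_2]$ by (\ref{eq:thin}), each with $O(1)$ additional bits per symbol. Therefore
\[
2r-\eta\le\cH(\mb u,\mb v)\le\cH(\mb z)+O(1)\le r+c\eta+O(1).
\]
Thus $\eta\ge r/(c+1)-O(1)$, which completes the proof of Theorem~\ref{thm:four}.

\section{Concluding Remarks}
\label{sec:end}

Theorem~\ref{thm:three} makes little use of Gaussianity. Suppose only that $\mb X$ has finite second moments and that each $h(\mb X|\mb Y_i)$ is finite. Let $J_i^{-1}$ be the error covariance matrix of $\mathbb E[\mb X|\mb Y_i]$, and put $\Delta_i=\frac12\log|2\pi eJ_i^{-1}|-h(\mb X|\mb Y_i)$. The upper bound is unchanged, since its proof uses only second moments once $\mb Y_i$ is replaced by $\mathbb E[\mb X|\mb Y_i]$. For the lower bound, replace $\frac12\log|K_{\mb X}|$ in the definition of $F$ by $h(\mb X)-\frac k2\log2\pi e$, and use
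\[
h(\mb X|\mb Z_W)\le\tfrac12\log|2\pi eW^{-1}|,\qquad
h(\mb X|\mb Y_i,\mb Z_W)\ge\tfrac12\log|2\pi e(J_i+W)^{-1}|-\Delta_i .
\]
Proposition~\ref{prop:F} then holds with $\beta+\Delta_i$ in (\ref{eq:dec}), so the gap grows by only $\Delta_1+\Delta_2+\Delta_3$.

We have not determined the exact rate for three decoders. Theorem~\ref{thm:three} is informative when the rate is large compared with $k$, and we have not tried to minimize its constants. For four decoders, we do not know the exact pre-log at a general algebraic $\alpha$. The instance of Theorem~\ref{thm:four} also gives each decoder a different distortion measure. It would be interesting to know how many decoders are needed for the same phenomenon when all of them use the trace.

\appendix
\begin{proof}[Proof of Lemma~\ref{lem:LP}]
We omit the hats. Put $x_0=\min_i(a_i-b_i)$, $y_i=a_i-x_0\ge b_i$ and $w_i=y_i-e_i\ge0$. Let
\[
s=\min_{(i,j,l)}\min\Big\{w_l+y_j-c_{ji},\ \ \tfrac12(w_j+w_l+y_i-d_i)\Big\}\ge0,
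\]
and define
\[
x_{ij}=\max\{s-w_l,0\},\qquad x_*=s-x_{12}-x_{13}-x_{23},\qquad x_i=y_i-s+x_{jl}.
\]
Then $x_{ij}+x_{il}+x_*+x_i=y_i$, which gives (\ref{lp1}) and (\ref{lp2}). The definition of $s$ gives $x_{ij}\le y_i-c_{ij}$, which is (\ref{lp3}). Inequality (\ref{lp4}) is equivalent to $x_{ij}+x_{il}\le y_i-d_i$. If both terms are positive, their sum is $2s-w_j-w_l\le y_i-d_i$. If not, say $x_{il}=0$, then $x_{ij}\le y_i-c_{ij}\le y_i-d_i$. Next, $x_i\ge y_i-w_i=e_i\ge0$, which is (\ref{lp5}).

To see that $x_*\ge0$, we check that $\sum_{l\in\mathcal I}(s-w_l)\le s$ for every $\mathcal I\subseteq\{1,2,3\}$. This is clear for $|\mathcal I|\le1$. For $|\mathcal I|=2$ it follows from $s\le w_l+y_j-c_{ji}\le w_l+w_j$. For $|\mathcal I|=3$ it follows from $2s\le w_j+w_l+y_i-d_i\le w_1+w_2+w_3$.

The total rate is $x_0+y_1+y_2+y_3-s$. Substituting the first expression in the definition of $s$ gives $a_i+c_{ji}+e_l$. Substituting the second gives
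\[
\tfrac12(a_1+a_2+a_3-x_0)+\tfrac12(d_i+e_j+e_l).
\]
Since $a_1+a_2+a_3-x_0=\max(b_i+a_j+a_l)$, the total rate equals $\Phi$.
\end{proof}

\end{document}
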